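\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Hl}{H_{\rm loc}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{Split Inclusions and Local Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The split property of a quantum field theory provides product
states and positive local generators of the time translations, but gives
no control of their energy. It is shown that the product states can be
chosen with finite energy, and the generators with finite vacuum
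expectation value, in every split theory which has a mass gap or at least
three space dimensions. In any dimension, this expectation value can be
bounded in terms of the mutual information of the vacuum. Under a
nuclearity condition there are local generators which satisfy a linear
energy bound and a state independent quantum energy inequality. No
pointlike fields are assumed.
\end{abstract}

\section{Introduction}

In algebraic quantum field theory \cite{Ha}, the idea that a bounded
region can be isolated from its surroundings is expressed by the split
property. It says that a type I factor lies between the algebras of any
two concentric double cones $O_r\subset O_R$, $r<R$ \cite{Bu1,DoLo}, and
it holds if the number of local degrees of freedom grows moderately with
the energy \cite{BuWi,BuDaFr}. Two of its consequences are basic. There
are normal states in which the observables in $O_r$ are uncorrelated with
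those outside $O_R$. And there is a quantum version of Noether's theorem
\cite{BuDoLo}: the time evolution inside $O_r$ is generated by a positive
operator localized in $O_R$.

Neither construction says how much energy is involved. It is expected that
a region can be disentangled at finite cost \cite{FeRe}, but the product
vectors supplied by modular theory are not known to lie in the form domain
of the Hamiltonian. Likewise, a local generator can play the role of an
integrated energy density only after its vacuum expectation value has been
subtracted, and it is not known in general that this value is finite. If
it is, the subtracted operator is bounded from below, which is a quantum
energy inequality. A link between such inequalities and nuclearity was
found for towers of free fields by Fewster, who asked for a general
explanation \cite{Fe1,Fe2}; cf.\ also \cite{FeOjPo}.

The available answers mostly concern models. Sanders constructed separable
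Hadamard states of the free scalar field and bounded their energy density
\cite{Sa}. Local generators have been related to currents in
two--dimensional conformal models \cite{Ca} and for free fields
\cite{MoTo}. The model independent inequalities of \cite{BoFe,MuPaVe}
refer to pointlike fields and have state dependent bounds. For half--sided
modular inclusions, minimal null energies are determined by relative
entropies \cite{CeFa}, but concentric double cones do not have this
structure. In recent work on the entropic $c$--theorem and its higher
dimensional analogues, the existence of split states of finite energy had
to be added as a hypothesis \cite{Ra1,Ra2}.

Here we settle both finiteness questions in physical spacetime, and for
massive theories in any dimension, assuming only the split property. We
also give bounds. With $\tau=(R-r)/5$, there is a positive local
Hamiltonian whose vacuum expectation value is at most $(128\,I+165)/\tau$,
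where $I$ is the mutual information of the vacuum across the middle part
of the collar. Under a nuclearity condition there is one which is bounded
linearly by the global Hamiltonian. The states and operators are obtained
by convex duality. The dual problem is to show that a bounded perturbation
which keeps one Hamiltonian positive cannot lower by much a second
Hamiltonian inducing the same local dynamics. It is tractable because the
two perturbation cocycles agree for short times, however large the
perturbation is.

Section 2 establishes this comparison principle in an abstract setting.
In Section 3 it is applied to split nets (Propositions \ref{product} and
\ref{noether}), and in Section 4 it is combined with nuclearity
(Proposition \ref{qei}). The last section lists what remains open.

\section{A comparison principle and its consequences}

We consider two quantum systems which share an algebra of observables and
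move it in the same way for a short time. The assumptions are as follows.
\\[1mm]
(a) For $j=1,2$, $H_j$ is a positive selfadjoint operator on a Hilbert
space $\cH_j$, and $\Omega_j$ is a unit vector with $H_j\Omega_j=0$. We
put $\alpha^j_t={\rm Ad}\,e^{itH_j}$ and write $P_j(E)$ for the spectral
projection of $H_j$ for $[0,E]$. \\[1mm]
(b) There are von Neumann algebras $\cM\subset\cN$ on $\cH_2$, a normal
unital homomorphism $\sigma:\cN\to\cB(\cH_1)$ and a number $\tau>0$ such
that
\begin{equation}
\alpha^2_t(X)\in\cN,\qquad \sigma(\alpha^2_t(X))=\alpha^1_t(\sigma(X)),
\qquad X\in\cM,\ |t|\le\tau .
\end{equation}

The two ground states define states
$\varphi=(\Omega_1,\sigma(\,\cdot\,)\Omega_1)$ and
$\chi=(\Omega_2,\,\cdot\;\Omega_2)$ on $\cN$. We measure their
discrepancy by
\begin{equation}\label{defS}
\varepsilon(L)=\sup_{Y\in\cN,\ 0\le Y\le1}\big(\varphi(Y)-e^L\chi(Y)\big),
\qquad \cS=\int_0^\infty dL\,\varepsilon(L).
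\end{equation}
The function $\varepsilon$ is non--increasing and has values in $[0,1]$.
The integral occurs in Frenkel's formula for the relative entropy
$S(\varphi|\chi)$ \cite{Fr}. We only need the bound
\begin{equation}\label{kosaki}
\cS\le S(\varphi|\chi)+1 .
\end{equation}
To see it, recall \cite{Ko} that $S(\varphi|\chi)$ is the supremum, over
$k\in{\mathbb N}$ and $\cN$--valued step functions $Y_t$, of
\[
\log k-\int_{1/k}^\infty\frac{dt}{t}\,
\Big(\varphi\big((1-Y_t)^*(1-Y_t)\big)+t^{-1}\chi(Y_tY_t^*)\Big).
\]
If $Y_t=1$ for $t\ge1$ and $0\le Y_t\le1$ otherwise, this expression is at
least $\int_{1/k}^1dt\,t^{-1}(\varphi(Y_t)-t^{-1}\chi(Y_t))-1$. Putting
$t=e^{-L}$ and optimizing gives (\ref{kosaki}).

Now let $X\in\cM$ be selfadjoint with $X\le H_2$; all such inequalities
are understood in the sense of forms. We want to control the negative
spectrum of $K=H_1-\sigma(X)$, uniformly in $X$. Let $Q_\lambda$ be the
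spectral projection of $K$ for the interval $[-9\lambda/4,-7\lambda/4]$.

\begin{lemma}\label{window}
There is a numerical constant $\kappa_0>0$ such that, for any such $X$ and
any $\lambda\ge16/\tau$, there exists $Y\in\cN$, $\|Y\|\le1$, with
\\[1mm]
(i) \ $\|YP_2(E)\|\le2e^{\tau E-\tau\lambda/2}$ for $E\ge0$; \\[1mm]
(ii) \ $\|Q_\lambda\Omega_1\|\le
2\big(\|\sigma(Y)\Omega_1\|+e^{-\tau\lambda/2}\big)$; \\[1mm]
(iii) \ $\|Q_\lambda P_1(E)\|\le
4\big(\|\sigma(Y)P_1(E)\|+e^{-\tau\lambda/2}\big)$ for
$0\le E\le\kappa_0\lambda$.
\end{lemma}

\begin{proof}
Put $u_2(t)=e^{it(H_2-X)}e^{-itH_2}$ and $u_1(t)=e^{itK}e^{-itH_1}$. These
cocycles are given by norm convergent Dyson series in $\alpha^2_{t'}(X)$
and $\alpha^1_{t'}(\sigma(X))$, $|t'|\le|t|$. Hence (b) implies
$u_2(t)\in\cN$ and $\sigma(u_2(t))=u_1(t)$ for $|t|\le\tau$. We use a
Gaussian filter, as is customary in proofs of clustering \cite{HaKo}, and
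set
\[
w(t)=e^{2i\lambda t}\ \frac{1-\cos\lambda t}{\pi\lambda t^2}\
e^{-\lambda t^2/2\tau},\qquad Y=\int_{-\tau}^{\tau}dt\,w(t)\,u_2(t).
\]
The middle factor is the Fej\'er kernel. It has integral $1$ and is the
square of a function with spectrum in $[-\lambda/2,\lambda/2]$, so by
Plancherel's theorem its $L^1$--norm on ${\mathbb R}+i\tau$ is at most
$e^{\tau\lambda}$. Therefore
\begin{equation}\label{wbounds}
\int dt\,|w(t)|\le1,\qquad\int_{|t|>\tau}\!dt\,|w(t)|\le e^{-\tau\lambda/2},
\qquad\int dt\,|w(t+i\tau)|\le e^{-\tau\lambda/2}.
\end{equation}
Thus $\|Y\|\le1$, and $Y$, $\sigma(Y)$ differ in norm by at most
$e^{-\tau\lambda/2}$ from the integrals of $wu_2$, $wu_1$ over the whole
line. As $H_2-X\ge0$, the function $u_2(t)P_2(E)$ is analytic in the upper
half plane and bounded there by $e^{E\,{\rm Im}\,t}$. Shifting the contour
to ${\mathbb R}+i\tau$ proves (i).

The function $G(\nu)=\int dt\,w(t)e^{it\nu}$ is the convolution of the
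tent function $(1-|\nu+2\lambda|/\lambda)_+$ with a Gaussian of variance
$\lambda/\tau$. On $[-9\lambda/4,-7\lambda/4]$ one therefore has
$G\ge3/4-(\tau\lambda)^{-1/2}\ge1/2$. Since
$\int dt\,w(t)u_1(t)\Omega_1=G(K)\Omega_1$, this proves (ii). Finally,
with $Z=Q_\lambda P_1(E)$,
\[
Q_\lambda\int dt\,w(t)u_1(t)\,P_1(E)
=G(K)Z+\int dt\,w(t)\,e^{itK}Z\,(e^{-itH_1}-1).
\]
The first term on the right has norm at least $\|Z\|/2$. For
$E\le\kappa_0\lambda$ the second has norm at most
$\|Z\|\int dv\,\min(2,\kappa_0|v|)\,(1-\cos v)/\pi v^2$, which is at most
$\|Z\|/4$ if $\kappa_0$ is small. This proves (iii).
\end{proof}

Parts (i) and (iii) do not involve the vectors $\Omega_j$. So they remain
true if the algebras are tensored with the matrix algebra $M_d$ and $H_j$
is replaced by $1\otimes H_j$. We suppress such amplifications in the
notation.

\begin{proposition}\label{compare}
Assume (a) and (b). If $X=X^*\in\cM$ and $X\le H_2$, then
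\begin{equation}
\varphi(X)\le E_0\doteq(128\,\cS+37)/\tau .
\end{equation}
\end{proposition}

\begin{proof}
Part (i) of the lemma gives $\chi(Y^*Y)\le4e^{-\tau\lambda}$. By part (ii)
and (\ref{defS}) with $L=\tau\lambda/2$,
\[
\|Q_\lambda\Omega_1\|^2\le8\varphi(Y^*Y)+8e^{-\tau\lambda}
\le8\,\varepsilon(\tau\lambda/2)+40\,e^{-\tau\lambda/2}.
\]
A point $\nu\le-36/\tau$ lies in $[-9\lambda/4,-7\lambda/4]$ for all
$\lambda\in[4|\nu|/9,4|\nu|/7]$. This is a subinterval of
$[16/\tau,\infty)$ of length greater than $|\nu|/8$. Hence
\[
\varphi(X)=-(\Omega_1,K\Omega_1)\le\frac{36}{\tau}
+8\int_{16/\tau}^\infty d\lambda\,\|Q_\lambda\Omega_1\|^2
\le\frac{36+128\,\cS+640\,e^{-8}}{\tau}\le E_0 . \qedhere
\]
\end{proof}

Bounds of this kind are dual to the existence of extensions of small
energy. We need this fact for states and for completely positive maps.

\begin{lemma}\label{dual}
Let $\phi$ be a normal state on $\cM$ and $E<\infty$. Suppose that
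$\phi(X)\le E$ whenever $X=X^*\in\cM$ and $X\le H_2$. Then there are
density matrices $\rho_k$ on $\cH_2$ which converge to $\phi$ in the norm
of $\cM_*$ and satisfy $\limsup_k\Tr\rho_kH_2\le E$.
\end{lemma}

\begin{proof}
The pairs $(\rho|_{\cM},e)$ with $\Tr\rho H_2\le e<\infty$ form a convex
subset of $\cM_*\oplus{\mathbb R}$. If $(\phi,E)$ is not in its closure,
there are $Y=Y^*\in\cM$ and $a,b\in{\mathbb R}$ such that
$\Tr\rho Y-ae\le b<\phi(Y)-aE$ for all these pairs. Letting $e\to\infty$
shows $a\ge0$, and $Y\le aH_2+b$. If $a=0$ this contradicts $\phi(Y)>b$.
If $a>0$, the operator $X=(Y-b)/a$ violates the hypothesis.
\end{proof}

Let ${\cal U}$ be the set of unital completely positive maps
$\Psi:\cB(\cH_2)\to\cB(\cH_1)$ which agree with $\sigma$ on $\cM$. They
need not be normal. The set ${\cal U}$ is convex, and compact in the
topology of pointwise ultraweak convergence.

\begin{lemma}\label{cp}
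Let $\Omega_1$ be cyclic for $\sigma(\cM)$, and let $h_k$ be an increasing
sequence of bounded operators with $0\le h_k\le H_2$. \\[1mm]
(i) If $\cS<\infty$, there is $\Psi\in{\cal U}$ with
$(\Omega_1,\Psi(h_k)\Omega_1)\le E_0$ for all $k$. \\[1mm]
(ii) Let $\widehat H=cH_1+c'$ with $c,c'>0$. Suppose that, for all $d$ and
all selfadjoint $X\in M_d\otimes\cM$, the inequality $X\le H_2$ implies
$\sigma(X)\le\widehat H$. Then there is $\Psi\in{\cal U}$ with
$\Psi(h_k)\le\widehat H$ for all $k$.
\end{lemma}

\begin{proof}
Let $\psi=(\psi_1,\dots,\psi_d)\in{\mathbb C}^d\otimes\cH_1$ be a unit
vector, where $\psi_1$ is a non--zero multiple of $\Omega_1$ and all
$\psi_i$ are in the form domain of $H_1$. Then $\psi$ is cyclic for
$M_d\otimes\sigma(\cM)$. Lemma \ref{dual} applies to
$\phi=(\psi,\sigma(\,\cdot\,)\psi)$, with $d=1$, $E=E_0$ in case (i) and
with $E=(\psi,\widehat H\psi)$ in case (ii). A weak$^*$ limit point of the
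$\rho_k$ is a state on $M_d\otimes\cB(\cH_2)$ which extends $\phi$ and is
at most $E$ on every $h_k$. Its GNS representation has the form
${\rm id}\otimes\pi$, with cyclic vector $\xi$. The isometry
$\sigma(X)\psi\mapsto({\rm id}\otimes\pi)(X)\xi$ intertwines
$M_d\otimes\cM$, so it has the form $1\otimes V$. Then
$\Psi=V^*\pi(\,\cdot\,)V$ belongs to ${\cal U}$ and
$\sum_i(\psi_i,\Psi(h_k)\psi_i)\le E$ for all $k$. This proves (i).

In case (ii), let the weight of $\psi_1$ tend to zero. By compactness, for
every finite family of vectors $\psi_i$ in the form domain there is
$\Psi\in{\cal U}$ with $\sum_i(\psi_i,(\Psi(h_k)-\widehat H)\psi_i)\le0$.
Fix $k$ and such a family. The tuples
$\big((\psi_i,(\Psi(h_k)-\widehat H)\psi_i)\big)_i$, $\Psi\in{\cal U}$,
form a compact convex set. If it missed the closed negative orthant, a
linear combination of the entries with weights $t_i\ge0$ would be strictly
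positive on it. This is excluded by the preceding statement for the
vectors $t_i^{1/2}\psi_i$. Since $h_k$ increases, the closed subsets of
${\cal U}$ defined by $(\psi,\Psi(h_k)\psi)\le(\psi,\widehat H\psi)$ thus
have the finite intersection property, and (ii) follows.
\end{proof}

\section{Applications to split nets}

Let $O\mapsto\cA(O)$ be a local net of von Neumann algebras on a separable
Hilbert space $\cH$, indexed by the double cones in ${\mathbb R}^{1+s}$.
It is covariant under a continuous unitary representation $U$ of the
translations with spectrum in the closed forward cone $\overline V_+$. We
write $H$ for the Hamiltonian and $\alpha_t={\rm Ad}\,e^{itH}$. There is
an invariant unit vector $\Omega$, unique up to a phase, which is cyclic
and separating for each $\cA(O)$, and $\omega$ denotes its state. Let
$O_r$ be the double cone over the ball of radius $r$ around the origin.
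We assume the split property: for $r<R$ there is a type I factor between
$\cA(O_r)$ and $\cA(O_R)$. From now on $r<R$ are fixed and
\begin{equation}
\tau=(R-r)/5 .
\end{equation}
The theory is said to have a mass gap if $0$ is isolated in the spectrum
of $H$.

We begin with product states. The doubled net
$\cD(O)=\cA(O)\otimes\cA(O)$, with Hamiltonian
$\widetilde H=H\otimes1+1\otimes H$ and vacuum
$\widetilde\Omega=\Omega\otimes\Omega$, satisfies the same assumptions;
its time translations are also denoted by $\alpha_t$. Choose a type I
factor $\cF$ with $\cA(O_{r+2\tau})\subset\cF\subset\cA(O_{R-2\tau})$. As
in \cite{DaLo}, let $F\in\cF\otimes\cF$ be the selfadjoint unitary which
exchanges the two tensor factors. If $\varrho$ is the density matrix of
$\omega$ on $\cF$, then
\begin{equation}
\gamma\doteq(\widetilde\Omega,F\widetilde\Omega)=\Tr\varrho^2>0 .
\end{equation}
We take both systems in (a) to be
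$(\cH\otimes\cH,\widetilde H,\widetilde\Omega)$ and put
\begin{equation}\label{flip}
\cM=\cD(O_r)\vee\cD(O_R)',\qquad\cN=\cD(O_{r+\tau})\vee\cD(O_{R-\tau})',
\qquad\sigma={\rm Ad}\,F .
\end{equation}
For $|t|\le\tau$ the unitary $\alpha_t(F)$ exchanges the tensor factors of
$\cD(O_{r+\tau})$ and commutes with $\cD(O_{R-\tau})'$. Hence
\begin{equation}\label{intertwine}
\alpha_t(F)\,Y=\sigma(Y)\,\alpha_t(F),\qquad Y\in\cN,\ |t|\le\tau,
\end{equation}
and (b) follows. To estimate $\cS$, we shall extract the vacuum component
of $F\widetilde\Omega$ by averaging over this time interval. The averages
are built from Chebyshev polynomials, like the approximate ground state
projections in \cite{ArKiLaVa}.

\begin{lemma}\label{filter}
Let $l\ge2$ and $\delta_l=12(\log_2l)^2/l\tau$. There is a function $g_l$
with support in $[-\tau,\tau]$ and $\|g_l\|_1\le160^l$ such that
$\widehat g_l(\nu)=\int dt\,g_l(t)e^{it\nu}$ satisfies
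$\widehat g_l(0)=1$, $|\widehat g_l|\le1$ on $[0,\infty)$, and
$|\widehat g_l|\le2/l$ on $[\delta_l,\infty)$.
\end{lemma}

\begin{proof}
Let $T_l$ be the Chebyshev polynomial of degree $l$, let
$\Lambda=12\,l/\tau\ge\delta_l$, and
\[
\widehat g_l(\nu)=\frac{T_l(1+(\delta_l-\nu)/\Lambda)}{T_l(1+\delta_l/\Lambda)}
\ \Big(\frac{\sin(4\nu/\Lambda)}{4\nu/\Lambda}\Big)^{3l}.
\]
This function is entire of exponential type $\tau$. For $0\le y\le1$ one
has $2T_l(1+y)\ge(1+\sqrt y)^l\ge2^{l\sqrt y}$, so the denominator is at
least $l/2$. The numerator is bounded in modulus by the denominator on
$[0,\delta_l]$, by $1$ on $[\delta_l,2\Lambda]$, and by $8^l$ on
$[-2\Lambda,2\Lambda]$. For $|\nu|\ge2\Lambda$ it is bounded by
$(4|\nu|/\Lambda)^l$, so its product with the last factor is at most
$(\Lambda/4\nu)^2$ in modulus. This gives the stated pointwise bounds and
$\|\widehat g_l\|_1\le5\Lambda8^l$. By the Paley--Wiener theorem $g_l$ has
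support in $[-\tau,\tau]$, whence
$\|g_l\|_1\le\tau\|\widehat g_l\|_1/\pi\le160^l$.
\end{proof}

\begin{lemma}\label{finite}
If $s\ge3$, or if there is a mass gap, then $\cS<\infty$ for the data
(\ref{flip}).
\end{lemma}

\begin{proof}
Let $P_{(0,\delta]}$ be the spectral projection of $\widetilde H$ for
$(0,\delta]$. We first show that
\begin{equation}\label{soft}
\|P_{(0,\delta]}F\widetilde\Omega\|^2=O(\delta^2),\qquad\delta\to0 .
\end{equation}
This is trivial if there is a gap. For $s\ge3$ it follows from a familiar
sum rule; cf.\ \cite{Bu2} for related bounds. Let
$C=\int dt\,f(t)\alpha_t(F)$, where $f$ is a real test function of compact
support with $|\widehat f|\ge1$ near $0$. Let $\mu$ be the
energy--momentum distribution of $C\widetilde\Omega$, and $C({\bf x})$ the
spatial translates of $C$. By locality, the continuous function
\[
{\bf x}\mapsto
(\widetilde\Omega,[C,[\widetilde H,C({\bf x})]]\,\widetilde\Omega)
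=2\int d\mu(p)\,p_0\cos({\bf p}{\bf x})
\]
has compact support. So the spatial marginal of $p_0\,d\mu(p)$ has a
bounded density. As $|{\bf p}|\le p_0$ on the support of $\mu$, one gets
$\mu(\delta/2<p_0\le\delta)=O(\delta^{s-1})$. Summation over dyadic
intervals gives (\ref{soft}).

Now put $W_l=\gamma^{-1}\int dt\,g_l(t)\alpha_t(F)$, so that
$W_l\widetilde\Omega=\gamma^{-1}\widehat g_l(\widetilde H)F\widetilde\Omega$.
The kernel of $\widetilde H$ is spanned by $\widetilde\Omega$. Therefore
\[
\eta_l\doteq\|W_l\widetilde\Omega-\widetilde\Omega\|^2
\le\gamma^{-2}\big(\|P_{(0,\delta_l]}F\widetilde\Omega\|^2+4/l^2\big)
=O\big((\log l)^4/l^2\big).
\]
By (\ref{intertwine}), $\sigma(Y)W_l=W_lY$ for $Y\in\cN$. For $0\le Y\le1$
this yields
\[
\varphi(Y)=\|\sigma(Y^{1/2})\widetilde\Omega\|^2
\le2\|W_l\|^2\chi(Y)+2\eta_l .
\]
Thus $\varepsilon(L_l)\le2\eta_l$ at the equally spaced points
$L_l=\log(2\gamma^{-2}160^{2l})$. Since $\varepsilon$ is non--increasing
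and $\sum_l\eta_l<\infty$, it is integrable.
\end{proof}

The results of Section 2 now provide approximate product states of
uniformly bounded energy. To pass to a normal limit we need a compactness
property. It extends to mixed states the fact that the split property
implies energy compactness \cite{BuDaLo}.

\begin{lemma}\label{tight}
Let $\rho_k$ be density matrices on $\cH$ with $\sup_k\Tr\rho_kH<\infty$
whose restrictions to $\cA(O_R)'$ converge in norm to $\omega$. Then
$\{\rho_k\}$ is relatively compact in the trace norm.
\end{lemma}

\begin{proof}
Call a sequence $C=(C_j)$ in $\cA(O_R)$ a column if
$\sum_jC_j^*C_j\le1$, and put $\rho_C=\sum_j|C_j\Omega)(C_j\Omega|$. The
vectors $\xi_k$ which represent $\rho_k$ in the natural cone of
$(\cA(O_R)',\Omega)$ converge to $\Omega$ \cite[Thm.\ 2.5.31]{BrRo}. Write
$\rho_k=\sum_j|\psi_j)(\psi_j|$. The maps $B\xi_k\mapsto B\psi_j$,
$B\in\cA(O_R)'$, extended by zero, form a column $C$, and
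$\|\rho_k-\rho_C\|_1\le2\|\xi_k-\Omega\|$. Moreover,
$\|\rho_k-e^{-\beta H}\rho_ke^{-\beta H}\|_1\le2(\beta\Tr\rho_kH)^{1/2}$.
So it suffices to show, for fixed $\beta>0$, that the operators
$e^{-\beta H}\rho_Ce^{-\beta H}$ form a totally bounded set.

Choose a type I factor ${\cal G}$ between $\cA(O_R)$ and $\cA(O_{2R})$,
and a non--empty open set ${\cal V}$ of translations $x$ such that $O_R+x$
is spacelike to $O_{2R}$. A finite measure on $\overline V_+$ whose
Fourier transform vanishes on ${\cal V}$ is zero, by the edge of the wedge
theorem. So, given $\eta>0$, there is a test function $g$ with support in
${\cal V}$ such that $\|e^{-2\beta H}-\int dx\,g(x)U(x)\|\le\eta$. Choose
finite projections $e\in{\cal G}$, $e'\in{\cal G}'$ such that
$\|(1-e)\Omega\|$ and $\|(1-e')\Omega\|$ are at most $\eta/\|g\|_1$. The
projection $ee'$ has finite rank $d$. We insert $1=ee'+(1-e')+e'(1-e)$ in
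front of $U(x)$ in $\sum_j(C_j\Omega,U(x)C_j\Omega)$, $x\in{\cal V}$.
Since $e'$ commutes with $C_j$ and $e$ commutes with $U(x)C_jU(x)^{-1}$,
the Cauchy--Schwarz inequality gives, for every column,
\begin{equation}\label{column}
\sum_j\|e^{-\beta H}C_j\Omega\|^2\le3\eta
+\|g\|_1\Big(\sum_j\|ee'C_j\Omega\|^2\Big)^{1/2}.
\end{equation}
Applied to half the difference of two contractions, this shows that
$\{e^{-\beta H}A\Omega:A\in\cA(O_R),\,\|A\|\le1\}$ is totally bounded. A
unitary transformation of the index $j$ maps columns to columns and does
not change $\rho_C$, and it can be chosen so that $ee'C_j\Omega=0$ for
$j>d$. By (\ref{column}), the terms with $j>d$ then contribute at most
$3\eta$ in trace norm to $e^{-\beta H}\rho_Ce^{-\beta H}$. The first $d$
terms range over a totally bounded set. As $\eta$ was arbitrary, the
statement follows.
\end{proof}

\begin{proposition}\label{product}
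Let the net be split, and let $s\ge3$ or let there be a mass gap. For any
$r<R$ there is a density matrix $\rho$ on $\cH$ with $\Tr\rho H<\infty$
and
\begin{equation}
\Tr\rho\,AB=\omega(A)\,\omega(B),\qquad A\in\cA(O_r),\ B\in\cA(O_R)' .
\end{equation}
It results from the vacuum by an operation in $O_R$, that is,
$\rho=\sum_j|C_j\Omega)(C_j\Omega|$ with $C_j\in\cA(O_R)$ and
$\sum_jC_j^*C_j=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{finite}, Proposition \ref{compare} and Lemma \ref{dual},
there are density matrices on $\cH\otimes\cH$ of bounded energy which
converge to $\varphi$ on the algebra $\cM$ of (\ref{flip}). On $\cD(O_R)'$
the state $\varphi$ is the vacuum. So Lemma \ref{tight}, applied to the
doubled net, yields a limit point $\widetilde\rho$ in trace norm. It
extends $\varphi|_{\cM}$, and $\Tr\widetilde\rho\widetilde H\le E_0$ by
lower semicontinuity. As $\sigma(AB\otimes1)=B\otimes A$, its partial
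trace over the second factor is the required $\rho$. The operators $C_j$
are obtained as in the preceding proof, with $\Omega$ in place of $\xi_k$.
\end{proof}

We turn to Noether's theorem. By a \emph{local Hamiltonian} for the pair
$O_r\subset O_R$ we mean a positive selfadjoint operator $\Hl$, affiliated
with $\cA(O_R)$, such that
\begin{equation}\label{implement}
e^{it\Hl}Ae^{-it\Hl}=\alpha_t(A),\qquad A\in\cA(O_{r'}),\ |t|<r-r' .
\end{equation}
We write $\omega(\Hl)=\|\Hl^{1/2}\Omega\|^2\in[0,\infty]$. In
\cite{BuDoLo} such an operator is obtained as the image of $H$ under a
homomorphism into $\cA(O_R)$. Completely positive maps were used for
internal symmetries in \cite{MoTo}. They also serve our purpose, even if
they are not normal. Let $r_k=(1+H/k)^{-1}$ and $H^{(k)}=k(1-r_k)$; the
latter sequence increases to $H$.

\begin{lemma}\label{generator}
Let $\Phi:\cB(\cH)\to\cA(O_R)$ be completely positive and equal to the
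identity on $\cA(O_r)$. If $\sup_k\omega(\Phi(H^{(k)}))<\infty$, then
$\psi\mapsto\sup_k(\psi,\Phi(H^{(k)})\psi)$ is the form of a local
Hamiltonian.
\end{lemma}

\begin{proof}
Put $G_k=\Phi(H^{(k)})$. The supremum is finite on the dense set
$\cA(O_R)'\Omega$. By the monotone convergence theorem for forms
\cite{Si}, it is the form of a positive selfadjoint operator $\Hl$, and
$e^{itG_k}\to e^{it\Hl}$ strongly. Thus $\Hl$ is affiliated with
$\cA(O_R)$.

Let $\Phi=V^*\pi(\,\cdot\,)V$ be a Stinespring representation. Then
$\pi(A)V=VA$ for $A\in\cA(O_r)$. Moreover,
$\|\pi(1-r_k)V\psi\|^2\le(\psi,G_k\psi)/k$, so $\pi(r_k)V\to V$ strongly.
If $A$ is smooth under time translations and both $A$ and $[H,A]$ lie in
$\cA(O_r)$, it follows that
\[
[G_k,A]=\Phi([H^{(k)},A])=\Phi(r_k[H,A]r_k)\longrightarrow[H,A]
\]
strongly and boundedly. Now let $A$ and $t$ be as in (\ref{implement}).
By strong approximation we may replace $A$ by its average with a test
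function of small support in time. The preceding relation then applies to
all $\alpha_{t'}(A)$, $|t'|\le|t|$. Hence the right hand side of
\[
e^{-itG_k}\alpha_t(A)e^{itG_k}-A
=i\int_0^tdt'\,e^{-it'G_k}\,[H-G_k,\alpha_{t'}(A)]\,e^{it'G_k}
\]
tends strongly to zero, which proves (\ref{implement}).
\end{proof}

To obtain such maps we compare the theory with its double in a second way.
The first system is now $(\cH,H,\Omega)$, the second is
$(\cH\otimes\cH,\widetilde H,\widetilde\Omega)$, and
\begin{equation}\label{mult}
\cM=\cA(O_r)\otimes\cA(O_R)',\quad
\cN=\cA(O_{r+\tau})\otimes\cA(O_{R-\tau})',\quad\sigma(A\otimes B)=AB .
\end{equation}
By the split property $\sigma$ extends to a normal homomorphism, and (b)
holds. The relative entropy $I=S(\varphi|\chi)$ is the mutual information
of $\cA(O_{r+\tau})$ and $\cA(O_{R-\tau})'$ in the vacuum. Every
$\Psi\in{\cal U}$ is an $\cM$--bimodule map. So
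$\Phi(T)=\Psi(T\otimes1)$ commutes with $\cA(O_R)'$, and $\Phi$ is the
identity on $\cA(O_r)$.

If $\cS<\infty$, we can therefore combine Lemma \ref{cp}(i), for
$h_k=H^{(k)}\otimes1$, with Lemma \ref{generator}. This gives a local
Hamiltonian with $\omega(\Hl)\le E_0$. Now $\cS\le I+1$ by (\ref{kosaki}).
Moreover, the algebra $\cN$ in (\ref{mult}) is contained in the one in
(\ref{flip}), and the present states $\varphi,\chi$ are the restrictions
of the previous ones. So $\cS$ is also finite in the cases covered by
Lemma \ref{finite}. We have thus proved the following statement.

\begin{proposition}\label{noether}
Let the net be split and let $r<R$. \\[1mm]
(i) If $s\ge3$, or if there is a mass gap, there is a local Hamiltonian
for $O_r\subset O_R$ with $\omega(\Hl)<\infty$. \\[1mm]
(ii) In any dimension, if $I<\infty$, there is one with
$\omega(\Hl)\le(128\,I+165)/\tau$.
\end{proposition}

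The same argument yields the split states postulated in \cite{Ra2}. Let
$I<\infty$, and let $\phi$ be a weak$^*$ limit point of the density
matrices which Lemma \ref{dual} provides for the data (\ref{mult}). By
Lemma \ref{tight}, $\phi$ is normal on $1\otimes\cB(\cH)$, where it has
finite energy. For a projection $e$ of finite rank, the compression of
$\phi$ by $1\otimes e$ is normal on $\cA(O_r)\otimes\cB(\cH)$, because
$\phi(\,\cdot\otimes e)\le\omega$ on $\cA(O_r)$. These compressions
converge to $\phi$ in norm as $e\uparrow1$. So $\phi$ is normal on
$\cA(O_r)\otimes\cB(\cH)$, and it is a vector state if $\cA(O_r)'$ is
properly infinite. In that case there is a unit vector
$\xi\in\cH\otimes\cH$ with
\begin{equation}
(\xi,A\otimes B\,\xi)=\omega(AB),\qquad\|(1\otimes H^{1/2})\xi\|<\infty,
\qquad A\in\cA(O_r),\ B\in\cA(O_R)' .
\end{equation}
Null momenta are bounded by multiples of $H$. Hence the finite energy
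hypothesis H4 of \cite{Ra2} follows, in every dimension, from the standing
assumptions of that paper, which include the split property and the
finiteness of $I$.

\section{Energy bounds from nuclearity}

The preceding bounds concern the vacuum. To control a local Hamiltonian on
all states of finite energy, we add a phase space condition of the kind
introduced, and examined for free fields, by Buchholz and Porrmann
\cite{BuPo}. \\[1mm]
(c) There are $\beta_0>0$ and $n\ge1$ such that, for $0<\beta\le\beta_0$,
\begin{equation}\label{nuclear}
e^{-\beta H}Ae^{-\beta H}=\sum_j\theta_j(A)\,T_j,\qquad A\in\cA(O_R),
\end{equation}
with operators $\|T_j\|\le1$ and functionals satisfying
$(\sum_j\|\theta_j\|^{1/3})^3\le\exp((\beta_0/\beta)^n)$. \\[1mm]
\indent Such expansions then exist for all $\beta>0$, with the bound
$Z_\beta=\exp(1+(\beta_0/\beta)^n)$. Since the left hand side of
(\ref{nuclear}) is normal in $A$, we may replace the $\theta_j$ by their
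normal parts. We order them by decreasing norm, so that
$\|\theta_j\|\le Z_\beta/j^3$.

We keep the data (\ref{mult}) and put $a_0=1+(\beta_0/\tau)^n$. Constants
$c,c_1,c_2$ depend only on $n$. The next lemma says that an element of
$\cN$ which is small on the low energy states of the doubled theory is
also small on those of the original one. The contour argument in its
proof adapts the one in \cite{BuDaFr}.

\begin{lemma}\label{transfer}
For all $d$, all contractions $Y\in M_d\otimes\cN$, all $E\ge0$ and all
$a\ge a_0$,
\begin{equation}
\|\sigma(Y)e^{-2\tau H}\|^2\le
e^{c_1a}\Big(\|YP_2(E)\|+e^{-\sqrt{2a\tau E}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=e^{-2\tau H}$, $A\in\cA(O_{r+\tau})$ and $B\in\cA(O_{R-\tau})'$.
For $|z|<\tau$ put
\[
f_z(A\otimes B)=\begin{cases}
DB\,e^{izH}Ae^{-izH}D,&{\rm Im}\,z\ge0,\\
De^{izH}Ae^{-izH}\,BD,&{\rm Im}\,z\le0.\end{cases}
\]
The two expressions agree for real $z$ by locality. So they define a
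bounded analytic function on the disc. We substitute $z=\tau\tanh\zeta$,
$|{\rm Im}\,\zeta|\le\pi/6n$, multiply by $\exp(b-b\cosh2n\zeta)$ with
$b>0$, and apply Cauchy's formula at $\zeta=0$. This gives
\begin{equation}\label{cauchy}
D\,\sigma(A\otimes B)\,D=\int d\mu(z)\,f_z(A\otimes B),
\end{equation}
where $\mu$ is a complex measure on the images of the lines
$\zeta=v\pm i\pi/6n$. Writing $y=|{\rm Im}\,z|$, one has on these lines
\[
d|\mu|\le c\,e^{b-(b/2)\cosh2nv}\,dv,\qquad
1\le(\tau/y)^n\le c\cosh2nv .
\]
For $a\ge a_0$ it follows that
$\log Z_{y/2}+a\tau/y\le c_2\,a\cosh2nv$. Choosing $b=2c_2a+2$, we obtain
\begin{equation}\label{weight}
4\int d|\mu|(z)\,Z_{y/2}\,e^{a\tau/y}\le e^{c_1a}.
\end{equation}

Fix $z=x+iy$ on the upper contour; on the lower one the order of the
factors is reversed. With $\Gamma(T)=e^{-yH/2}Te^{-yH/2}$ one has
$f_z(A\otimes B)=V_1\Gamma(B)e^{ixH}\Gamma(A)V_2$ for certain contractions
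$V_1,V_2$. Insert (\ref{nuclear}) with $\beta=y/2$ and put
$Y_j=\Gamma((\theta_j\otimes{\rm id})(Y))$, so that
$\|Y_j\|\le\|\theta_j\|\,\|Y\|$. Then $f_z$ extends to a normal map on
$M_d\otimes\cN$ of norm at most $Z_{y/2}$, and
\begin{equation}\label{two}
f_z(Y)=\sum_jV_1Y_j\,e^{ixH}T_jV_2,\qquad
e^{-y\widetilde H/2}\,Y\,e^{-y\widetilde H/2}=\sum_jT_j\otimes Y_j .
\end{equation}
By Kaplansky's theorem, separability and dominated convergence,
(\ref{cauchy}) extends to all of $M_d\otimes\cN$.

Let $\|Y\|\le1$, and let $\eta\le1$ be the norm of the second operator in
(\ref{two}). In both sums the terms with $j>N$ contribute at most
$Z_{y/2}/N^2$. The span of $T_1,\dots,T_N$ has an Auerbach basis, that is,
a basis of unit vectors whose coordinate functionals have norm one.
Expanding in it, one sees that the norm of the first truncated sum is at
most $N$ times that of the second. Therefore
$\|f_z(Y)\|\le N\eta+2Z_{y/2}/N$, and a suitable choice of $N$ gives
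$\|f_z(Y)\|\le4(Z_{y/2}\,\eta)^{1/2}$. Applying this to $Y^*Y$, we find
\[
\|\sigma(Y)D\|^2\le4\int d|\mu|\,Z_{y/2}\,\|Ye^{-y\widetilde H/2}\|
\le4\int d|\mu|\,Z_{y/2}\big(\|YP_2(E)\|+e^{-yE/2}\big).
\]
The statement follows from (\ref{weight}) and
$a\tau/y+yE/2\ge\sqrt{2a\tau E}$.
\end{proof}

Now let $X\in M_d\otimes\cM$ be selfadjoint with $X\le\widetilde H$, and
let $K$, $Q_\lambda$, $Y$ be as in Lemma \ref{window}. We fix
$0<\kappa\le\min(\kappa_0,1/16)$ so small that
$(c_1+8)\kappa\le\min(1/4,\sqrt{\kappa/2})$, and consider
$\lambda\ge\lambda_0=a_0/\kappa\tau$. Lemma \ref{transfer} with
$E=\lambda/4$ and $a=\kappa\tau\lambda$, together with Lemma
\ref{window}(i), gives
$\|\sigma(Y)e^{-2\tau H}\|^2\le3e^{-8\kappa\tau\lambda}$. By Lemma
\ref{window}(iii) it follows that
\begin{equation}
\|Q_\lambda P_1(\kappa\lambda)\|\le12\,e^{-2\kappa\tau\lambda},
\qquad\lambda\ge\lambda_0 .
\end{equation}
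The intervals belonging to $\lambda_j=(9/7)^j\lambda_0$, $j\ge0$, cover
$(-\infty,-7\lambda_0/4]$. So, for a unit vector $\psi$ in the form domain
of $H$,
\begin{align}
-(\psi,K\psi)&\le\tfrac74\lambda_0
+\tfrac94\sum_j\lambda_j\,\|Q_{\lambda_j}\psi\|^2\nonumber\\
&\le\tfrac74\lambda_0+\tfrac92\sum_j\lambda_j
\Big(144\,e^{-4\kappa\tau\lambda_j}+\|(1-P_1(\kappa\lambda_j))\psi\|^2\Big).
\end{align}
The exponential terms sum to at most $c/\tau$. Summing a geometric series,
one also has $\sum_j\lambda_j(1-P_1(\kappa\lambda_j))\le9H/2\kappa$. Hence
$\sigma(X)=H-K\le c\,(H+a_0/\tau)$, uniformly in $X$ and $d$. This is the
hypothesis of Lemma \ref{cp}(ii). Applying Lemma \ref{generator} to
$\Phi=\Psi(\,\cdot\otimes1)$ as before, we arrive at the following result.

\begin{proposition}\label{qei}
Let the net be split and satisfy (c), and let $\tau=(R-r)/5$. There is a
local Hamiltonian for $O_r\subset O_R$ such that
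\begin{equation}
0\le\Hl\le c\,\Big(H+\frac1\tau+\frac{\beta_0^n}{\tau^{n+1}}\Big),
\end{equation}
where $c$ depends only on $n$. In particular, $T=\Hl-\omega(\Hl)$ is
affiliated with $\cA(O_R)$, generates the time translations inside $O_r$,
has finite expectation value in all states of finite energy and
expectation value zero in the vacuum, and satisfies
\begin{equation}\label{fordroman}
T\ge-c\,\Big(\frac1\tau+\frac{\beta_0^n}{\tau^{n+1}}\Big).
\end{equation}
\end{proposition}

The operator $T$ has the properties of an energy density which is
integrated over a ball and averaged over a time of order $\tau$. If (c)
holds in the form suggested by the Stefan--Boltzmann law, with $n=s$ and
$\beta_0$ proportional to $R$, then (\ref{fordroman}) reads
$T\ge-{\rm const}\cdot R^s/\tau^{s+1}$. For $s=3$ this is the volume times
$\tau^{-4}$, the behaviour of the Ford--Roman inequality for free fields
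\cite{FoRo}.

\section{Conclusions}

In a split theory in physical spacetime, the vacuum correlations between a
double cone and the exterior of any larger one can be removed exactly by a
local operation of finite energy. The energy content of the double cone is
represented by a positive local operator with finite vacuum expectation
value. Nuclearity turns this into a quantitative energy inequality, with
the exponent fixed by the high temperature behaviour of the nuclearity
index. This direction of the link between phase space conditions and
energy inequalities is thus not a peculiarity of free fields.

The results are existence statements, and several questions remain. The
product states obtained here are in general mixed, and the localizing maps
are completely positive rather than multiplicative. We do not decide
whether the canonical objects of \cite{DoLo,BuDoLo} have finite energy, as
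is conjectured for the null energy in \cite{Ra2}. For massless theories
with $s\le2$, Proposition \ref{product} is not established, since the
infrared estimate (\ref{soft}) may fail; Propositions \ref{noether}(ii)
and \ref{qei} are not affected by this.

Finally, we have not shown that the operators $T$ are averages of a
pointlike stress--energy tensor. That would require a choice of the local
Hamiltonians which is additive when regions are joined. The linear energy
bound controls their domains and their growth at short distances, and it
may therefore help with this remaining step of the quantum Noether
theorem.

\end{document}
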